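# Exact confidence regions for linear functions of the total least squares solution

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider an overdetermined system $Ax\approx b$ of size $m\times n$ in which every entry carries independent Gaussian noise of unknown variance. For a linear function of the true solution with $k$ components, we build a confidence region around the total least squares solution, using the Fisher quantile with $(k,m-n)$ degrees of freedom of ordinary least squares. Its coverage is at least the nominal level for every $m>n$, every noise level and every underlying system, and it tends to the nominal level as the noise vanishes. As a consequence, the condition number of Baboulin and Gratton, evaluated on the noisy data, gives a rigorous Student error bar. This remains true when the noise is larger in norm than the smallest nonzero singular value of the exact data.

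**Keywords:** total least squares, condition number, errors-in-variables model, confidence region, waist inequality.

## 1 Introduction

Let $A\in\mathbb R^{m\times n}$ with $m>n$, and let $b\in\mathbb R^m$. When only $b$ is affected by Gaussian noise, the accuracy of the least squares solution is completely understood. Each component has an exact Student interval, and each set of $k$ linear functions has an exact Fisher ellipsoid. When $A$ is noisy as well, one uses the errors-in-variables model and the total least squares (TLS) solution [9, 22]. This paper gives the counterpart of the Student and Fisher regions for TLS.

Numerical analysis describes the accuracy of TLS through condition numbers. Baboulin and Gratton [3] obtained a closed formula for the condition number $K(L,A,b)$ of a linear function $L^Tx$ of the solution; see also [12, 23]. The resulting error estimate is $K(L,A,b)$ times the Frobenius norm of the perturbation, and it holds to first order only. For noise of size $\sigma$ per entry, this norm is about $\sigma\sqrt{mn}$, so the estimate is both pessimistic and easily outside its range of validity. Bounds designed for Gaussian noise, such as those of [17], are smaller. However, they involve unspecified constants and assumptions on the singular values of the unobserved matrix.

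In statistics, consistency and asymptotic normality of TLS are known for fixed $n$ and $m\to\infty$ [7, 16, 21]. Gleser and Hwang [8] showed that a confidence region that is always bounded has confidence level zero in this model. An exact interval for $n=1$ is due to Creasy [4], and the same pivot handles the whole solution vector for any $n$ (compare [19]). But projecting that region on one component spends $n$ degrees of freedom instead of one, which lengthens the interval by a factor of order $\sqrt n$.

The same difficulty is known in instrumental variables regression as subvector inference; for known $\sigma$ the two models have the same canonical form [2]. In that setting, Guggenberger et al. [11] showed that the Anderson–Rubin test is valid with $m-n+k$ degrees of freedom, and that the plug-in score test with $k$ degrees of freedom is not valid. Kleibergen [15] gave conditional critical values for the likelihood ratio test when $k=1$. Londschien and Bühlmann [18] proposed to minimize the score statistic over the nuisance parameters, and obtained $k$ degrees of freedom under an additional technical condition. Our region also uses such a minimization.

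Here we treat every $k\le n$, with $\sigma$ unknown and no assumption on the exact system. We prove that the classical Fisher quantile is valid in finite samples (Theorem 1) and cannot be lowered (Theorem 3). We know of no earlier region with these properties for $k<n$. For $k=1$ the result gives the error bar

$$|L^T(x-x_*)|\le \frac{t_{m-n}\;\hat\sigma\,K(L,A,b)}{1-2\varepsilon},\qquad \hat\sigma=\frac{\sigma_{n+1}}{\sqrt{m-n}}.$$

Here $x_*$ is the true solution, $\sigma_{n+1}$ is the smallest singular value of $[A,b]$, $t_{m-n}$ is the two-sided Student quantile, and $\varepsilon$ is computed from the data. The bar is reported when $\varepsilon<1/2$ and the last two singular values pass a gap test. We also show that the whole noise matrix acts on $L^Tx$ like a worst-case perturbation of norm $\sigma\chi_k$ (Theorem 2).

The proof rests on a symmetry. After conditioning, and outside an exceptional event, the data for which TLS returns the true value $L^Tx_*$ form the zero set of an odd map. Gromov's waist inequality [10] says that a Gaussian vector is at least as close to such a set as to a linear subspace. A correlation inequality then shows that the exceptional event costs no coverage.

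## 2 Definitions and notations

### 2.1 The total least squares problem

We set $\nu=m-n\ge1$ and observe

$$[A,b]=[A_*,A_*x_*]+\sigma Z,\tag{1}$$

where $Z$ has independent $N(0,1)$ entries. The matrix $A_*$, the vector $x_*$ and the number $\sigma>0$ are unknown and arbitrary. In particular, $A_*$ may be rank deficient.

Let $\sigma_1\ge\dots\ge\sigma_{n+1}$ be the singular values of $[A,b]$ and $v_1,\dots,v_{n+1}$ its right singular vectors. We write $\lambda_i=\sigma_i^2$ and $W=[A,b]^T[A,b]$. Almost surely $W$ is positive definite and the TLS problem is generic. Its solution $x$ is then given by

$$v_{n+1}=\frac1\zeta\begin{bmatrix}x\\-1\end{bmatrix},\qquad \zeta=(1+\|x\|^2)^{1/2}.$$

Norms without subscript are Euclidean or spectral. Chi-square variables appearing in the same formula are independent.

### 2.2 Condition number of the TLS problem

Let $L$ be a fixed $n\times k$ matrix of rank $k\ge1$. The condition number $K(L,A,b)$ is the norm of the derivative of $(A,b)\mapsto L^Tx$, the data being measured in the Frobenius norm. Put $B=A^TA-\lambda_{n+1}I_n$, and split $v_i$ into its first $n$ entries $\bar v_i$ and its last entry $v_{n+1,i}$. By [3, Theorems 1 and 2], $K(L,A,b)^2=\|L^TCL\|$, where

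$$C=\zeta^2B^{-1}\Big(A^TA+\lambda_{n+1}\big(I_n-2xx^T/\zeta^2\big)\Big)B^{-1}
=\zeta^2\sum_{i=1}^n(\lambda_i+\lambda_{n+1})B^{-1}\bar v_i\bar v_i^TB^{-1}.\tag{2}$$

Let $w_i=[I_n,x]v_i$. Since $A^Tb=Bx$, the first block row of $Wv_i=\lambda_iv_i$ reads $Bw_i=(\lambda_i-\lambda_{n+1})\bar v_i$. Hence

$$C=DD^T,\qquad\text{where the $i$th column of $D$ is }\ \zeta\,\frac{(\lambda_i+\lambda_{n+1})^{1/2}}{\lambda_i-\lambda_{n+1}}\,w_i .\tag{3}$$

The orthogonality of $v_i$ and $v_{n+1}$ gives $x^T\bar v_i=v_{n+1,i}$ for $i\le n$. It follows that, for $z\in\mathbb R^n$,

$$\Big\|\sum_i z_iw_i\Big\|^2=\|z\|^2+\zeta^2\Big(\sum_iz_iv_{n+1,i}\Big)^2.\tag{4}$$

### 2.3 The confidence region

For a nonzero $v\in\mathbb R^{n+1}$, define

$$\varphi(v)=\frac{(v^TWv)(v^TW^{-1}v)}{\|v\|^4}-1=\sum_{i<j}f_if_j\frac{(\lambda_i-\lambda_j)^2}{\lambda_i\lambda_j},\qquad f_i=\frac{(v_i^Tv)^2}{\|v\|^2}.\tag{5}$$

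This is an ordinary $F$ ratio. If $v=[\xi^T,-1]^T$ and $r=b-A\xi$, then $\varphi(v)=\|Pr\|^2/\|r-Pr\|^2$, where $P$ projects on the range of the corrected matrix $A+r\xi^T/(1+\|\xi\|^2)$.

Fix $\alpha\in(0,1)$, and define $c$ and $\kappa$ by

$$\mathbb P(\chi_k^2>c\chi^2_\nu)=\alpha,\qquad \kappa=\sqrt{1+c}.$$

Thus $\nu c/k$ is the upper $\alpha$ quantile of the Fisher distribution with $(k,\nu)$ degrees of freedom. Let $\mathcal C$ be the set of nonzero $v$ such that $\varphi(v)\le c$ and the lines spanned by $v$ and $v_{n+1}$ form an angle less than $\pi/4$. For $\beta\in\mathbb R^k$, let $S_\beta$ be the null space of $[L^T,\beta]$. It contains $[\xi^T,-1]^T$ exactly when $L^T\xi=\beta$.

By [8], a valid region must sometimes be unbounded. We decide when by a threshold on $\sigma_n/\sigma_{n+1}$. Let $Y_0=\chi_m/\sigma_{\min}(G)$, where $G$ is an independent $m\times n$ standard Gaussian matrix. Define $d>0$, $\gamma_0$ and $\gamma_1>\gamma_0$ by

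$$\mathbb P(\chi^2_n>d^2\chi^2_\nu)=\frac\alpha3,\qquad \gamma_0=\frac{\sqrt{1+d^2}}{\kappa},\qquad \mathbb P(Y_0>\gamma_1)=\frac\alpha3\,\mathbb P(Y_0\ge\gamma_0),\tag{6}$$

and set

$$\Gamma=\Big(\frac{d+\sqrt{d^2+4}}2\Big)^2\max(\kappa,\gamma_1).$$

This number depends only on $m,n,k,\alpha$. Since $d^2>c$, we have

$$\Gamma\ge(1+d)\kappa\ge\kappa+\sqrt c.\tag{7}$$

The confidence region is

$$\mathcal R=\begin{cases}\{\beta\in\mathbb R^k:\ S_\beta\cap\mathcal C\neq\emptyset\}&\text{if }\sigma_n/\sigma_{n+1}>\Gamma,\\ \mathbb R^k&\text{otherwise.}\end{cases}$$

## 3 Coverage of the confidence region

### 3.1 Zero sets of odd maps

The first proposition is the version for odd maps of Gromov's waist theorem [10]; see also [1, 20]. For $k=1$ it follows from the Gaussian isoperimetric inequality. We include a proof for completeness. Its topological step is Gromov's, and its use of Gaussian localization is in the spirit of [14].

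**Proposition 1.** *Let $f:\mathbb R^n\to\mathbb R^k$ be continuous and odd, with $1\le k\le n$. Let $\mathcal N=f^{-1}(0)$ and $g\sim N(0,I_n)$. Then, for every $\ell\ge0$,*

$$\mathbb P\big(\operatorname{dist}(g,\mathcal N)\le\ell\big)\ge\mathbb P(\chi_k^2\le\ell^2).$$

*Proof.* Since $0\in\mathcal N$, the case $k=n$ is clear. Let $k<n$ and $N=\binom n{k+1}$. Fix an integer $q\ge1$, and put $J=Nq$ and $\tau=q^{-1/3}$. Let $E_1,\dots,E_J$ list each $(k+1)$-dimensional coordinate subspace of $\mathbb R^n$ exactly $q$ times, and let $E_0=E_1$.

For a positive definite $\Sigma\preceq I$ and a unit vector $a$, set

$$\delta(\Sigma,a)=\frac{\tau\Sigma a}{\sqrt{1+\tau^2a^T\Sigma a}},\qquad \Sigma'(\Sigma,a)=\Sigma-\delta\delta^T=(\Sigma^{-1}+\tau^2aa^T)^{-1}.$$

Then $\|\delta\|\le\tau$, $\delta$ is odd in $a$, and $\Sigma'$ is even in $a$.

Consider the binary tree whose nodes are the words $s$ in the letters $\pm$ of length $|s|\le J$. Choose a unit vector $a_0\in E_0$, and a unit vector $a_s\in E_{|s|+1}$ for each internal node $s$. Define points and covariance matrices by

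$$p_\emptyset=\delta(I,a_0),\quad\Sigma_\emptyset=\Sigma'(I,a_0),\qquad p_{s\pm}=p_s\pm\delta(\Sigma_s,a_s),\quad\Sigma_{s\pm}=\Sigma'(\Sigma_s,a_s).$$

*Step 1: the vectors can be chosen so that $p_s\in\mathcal N$ at every leaf.* The choices form a product $X$ of $2^J$ spheres of dimension $k$. The map $F(a)=(f(p_s))_{|s|=J}$ takes values in a space $V$ of the same dimension as $X$.

An automorphism $\pi$ of the tree acts on $X$ as follows. It fixes $a_0$ and moves $a_s$ to the node $\pi(s)$, changing its sign when $\pi$ exchanges the two children of $s$. It acts on $V$ by permuting the leaves. We add the involution that changes all signs, in $X$ and in $V$. This gives a group $\mathcal G$ of order $2^{2^J}$, and $F$ is equivariant because $f$ is odd.

The action on $X$ is free. An element containing the involution changes $a_0$. A nontrivial automorphism changes $a_s$ at a shortest word $s$ whose children it exchanges.

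Identify each $E_j$ with $\mathbb R^{k+1}$, and let $\Pi$ delete the last coordinate. The map

$$F_0(a)_s=\Pi a_0+\sum_{j=1}^Js_j\,\Pi a_{s_1\cdots s_{j-1}}$$

is also equivariant. It is an invertible linear function of the $2^J$ projected vectors, as one sees by taking differences and averages of siblings. So it vanishes exactly when all the vectors are poles of their spheres. These $2^{2^J}$ zeros are nondegenerate and form a single orbit.

The vector bundle $(X\times V)/\mathcal G\to X/\mathcal G$ therefore has a transversal section with exactly one zero. Its top Stiefel–Whitney class is nonzero, so every continuous section vanishes somewhere. In particular $F$ has a zero, which we now fix.

*Step 2: at every leaf, $\Sigma_s$ has at most $k$ eigenvalues above $\theta=N(k+1)/(q\tau^2)$.* We have $\Sigma_s^{-1}=I+\tau^2\sum aa^T$, the sum running along the path to $s$. Let the columns of $U$ be orthonormal eigenvectors for the $k+1$ smallest eigenvalues of $\Sigma_s^{-1}$.

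By the Cauchy–Binet formula, some $k+1$ rows of $U$ form a matrix whose squared determinant is at least $1/N$. The singular values of this matrix are at most one, so $\|U^Ta\|^2\ge1/N$ for every unit vector $a$ of the corresponding coordinate subspace. This subspace occurs $q$ times along the path. Hence $\operatorname{tr}(U^T\Sigma_s^{-1}U)\ge q\tau^2/N$, which proves the claim.

*Step 3: conclusion.* Fix $\eta>0$. By mollifying an indicator function, we obtain an even function $\psi$ with values in $[0,1]$ and bounded derivatives of all orders, equal to $1$ within distance $\ell+\eta$ of $\mathcal N$ and to $0$ beyond distance $\ell+3\eta$. Put $u(p,\Sigma)=\mathbb E\psi(p+\Sigma^{1/2}g)$.

A standard Gaussian variable and a random sign have the same first three moments. Taylor's formula therefore gives

$$u(p,\Sigma)=\tfrac12\big[u(p+\delta,\Sigma')+u(p-\delta,\Sigma')\big]+O(\tau^4),$$

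with a constant depending only on $\psi$. At the first step the two terms in brackets are equal, since $\psi$ is even. Iterating,

$$\mathbb E\psi(g)=2^{-J}\sum_{|s|=J}u(p_s,\Sigma_s)+O(J\tau^4).$$

By Steps 1 and 2 and $\Sigma_s\preceq I$, each $u(p_s,\Sigma_s)$ is at least $\mathbb P(\chi_k^2+\theta\chi^2_{n-k}\le(\ell+\eta)^2)$. Both $\theta$ and $J\tau^4$ are $O(q^{-1/3})$. Letting $q\to\infty$ and then $\eta\to0$ gives the result. $\square$

### 3.2 Reduction to one column of noise

Let $v_*$ be the unit vector proportional to $[x_*^T,-1]^T$, and complete it to an orthogonal matrix $[V_\perp,v_*]$. In the rest of Section 3, vectors of $\mathbb R^{n+1}$ and Gram matrices are written in this basis. The data become $[M,e]$, where

$$M=[A,b]V_\perp=M_*+\sigma ZV_\perp,\qquad e=[A,b]v_*=\sigma Zv_*.$$

The vector $e\sim N(0,\sigma^2I_m)$ is independent of $M$. Let $M=Q_1R_1$ be the thin QR factorization, and put

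$$g=Q_1^Te,\qquad\rho=\|e-Q_1g\|,\qquad\mu=\sigma_{\min}(M)^2.$$

Then $M$, $g\sim N(0,\sigma^2I_n)$ and $\rho^2\sim\sigma^2\chi^2_\nu$ are independent. Moreover $W=W(g,\rho)$, where

$$W(h,\rho_0)=R(h,\rho_0)^TR(h,\rho_0),\qquad R(h,\rho_0)=\begin{bmatrix}R_1&h\\0&\rho_0\end{bmatrix}.$$

We write $S=S_{L^Tx_*}$. By a *last eigenvector* of a symmetric matrix we mean an eigenvector for its smallest eigenvalue.

**Proposition 2.** *Fix $M$ and $0<\rho_0<\sqrt\mu$. For every $h\in\mathbb R^n$, the smallest eigenvalue of $W(h,\rho_0)$ is simple. There is a continuous odd map $f:\mathbb R^n\to\mathbb R^k$ such that the last eigenvector of $W(h,\rho_0)$ lies in $S$ if and only if $f(h)=0$.*

*Proof.* The last diagonal entry of $W(h,\rho_0)^{-1}$ is $\rho_0^{-2}$. So the smallest eigenvalue satisfies $\lambda(h)\le\rho_0^2<\mu$, and it is simple by interlacing. Its eigenvector is $[y(h)^T,1]^T$, with

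$$y(h)=-\big(R_1^TR_1-\lambda(h)I_n\big)^{-1}R_1^Th.$$

Conjugation by $\operatorname{diag}(I_n,-1)$ shows that $\lambda(h)$ is even, so $y$ is continuous and odd. Since $v_*\in S$, we may take $f(h)=[L^T,L^Tx_*]V_\perp y(h)$. $\square$

The next proposition connects nearby Gram matrices to the set $\mathcal C$. We will compare $W(g,\rho)$ with $W(h,\kappa\rho)$ rather than with $W(h,\rho)$. This choice is what produces the exact Fisher quantile.

**Proposition 3.** *If $\|g-h\|\le\sqrt c\,\rho$ and $\sigma_n/\sigma_{n+1}>\kappa+\sqrt c$, then the last eigenvector of $W(h,\kappa\rho)$ belongs to $\mathcal C$.*

*Proof.* Put $t=\sqrt c/\kappa$ and $u=(g-h)/(\kappa\rho)$, so that $\|u\|\le t<1$ and $\kappa^{-2}=1-t^2$. We have

$$R(g,\rho)=T\,R(h,\kappa\rho),\qquad T=\begin{bmatrix}I_n&u\\0&1/\kappa\end{bmatrix}.$$

The nonzero eigenvalues of $T^TT-I$ are eigenvalues of

$$\begin{bmatrix}0&\|u\|\\ \|u\|&\|u\|^2-t^2\end{bmatrix}.$$

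They are at most $t$, because the last entry is nonpositive. They are at least $-t$, because adding $tI$ gives a matrix with first entry $t>0$ and determinant $(1-t)(t^2-\|u\|^2)\ge0$. Consequently

$$(1-t)W'\preceq W\preceq(1+t)W'\tag{8}$$

for $W'=W(h,\kappa\rho)$. The same then holds for every $W'$ on the segment joining $W$ to this matrix.

Let $v$ be a unit eigenvector of such a $W'$, and put $H=W'^{-1/2}WW'^{-1/2}$. By (8) and the Kantorovich inequality,

$$1+\varphi(v)=(v^THv)(v^TH^{-1}v)\le\frac1{1-t^2}=1+c.$$

The gap hypothesis reads $\lambda_n/\lambda_{n+1}>(1+t)/(1-t)$. With (8), it shows that the smallest eigenvalue of $W'$ is simple along the whole segment. So the last eigenvector moves continuously, starting from $v_{n+1}$.

At an angle $\pi/4$ from $v_{n+1}$, the terms $j=n+1$ of (5) would give

$$\varphi(v)\ge\frac14\Big(\frac{\sigma_n}{\sigma_{n+1}}-\frac{\sigma_{n+1}}{\sigma_n}\Big)^2>c.$$

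The angle therefore stays below $\pi/4$. $\square$

### 3.3 The gap test

Proposition 2 applies with $\rho_0=\kappa\rho$ except on the event

$$\mathcal B=\{\kappa^2\rho^2\ge\mu\}.$$

This event is not observable, and its probability can be close to one. Let

$$p(\rho)=\mathbb P\big(g_1^2+\dots+g_k^2>c\rho^2\mid\rho\big),\qquad\text{so that}\qquad\mathbb E\,p(\rho)=\alpha.$$

We show that on $\mathcal B$ the gap test is passed no more often than the classical test would reject.

**Proposition 4.** *For all $A_*,x_*,\sigma$,*

$$\mathbb P\big(\mathcal B\cap\{\sigma_n/\sigma_{n+1}>\Gamma\}\big)\le\mathbb E\big[p(\rho)\mathbf 1_{\mathcal B}\big].$$

*Proof.* Let $Y=\|e\|/\sqrt\mu$ and $\mathcal A=\{Y\ge\gamma_0\}$. We first prove

$$\mathbb P(Y>\gamma_1)\le\tfrac\alpha3\,\mathbb P(\mathcal A).\tag{9}$$

When $M_*=0$ this is an equality, by (6). We reduce the general case to that one by a correlation argument of the type used by Perlman and Olkin [24].

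Let $\mu_1>\dots>\mu_n=\mu$ be the eigenvalues of $M^TM$. When $M_*=0$, their density $P_0$ is proportional to

$$\prod_i\mu_i^{(\nu-1)/2}e^{-\mu_i/2\sigma^2}\prod_{i<j}(\mu_i-\mu_j)_+ .$$

In general their density is proportional to $P_0\Lambda$, where

$$\Lambda(\mu_1,\dots,\mu_n)=\mathbb E_{U,V}\exp\Big(\sigma^{-2}\operatorname{tr}\big(M_*^TU\operatorname{diag}(\sqrt{\mu_i})V^T\big)\Big)$$

and $U\in\mathbb R^{m\times n}$, $V\in\mathbb R^{n\times n}$ are independent and uniformly distributed with orthonormal columns. As a function of each $\sqrt{\mu_i}$, $\Lambda$ is convex. It is also even, since a column of $U$ may change sign. Thus $\Lambda$ is nondecreasing in each $\mu_i$.

Put $Q(z)=\mathbb P(\sigma^2\chi_m^2>z)$. Given $\sigma^2\chi^2_m>z$, the ratio $\sigma^2\chi_m^2/z$ has density proportional to $y^{m/2-1}e^{-zy/2\sigma^2}$ on $y>1$. It is therefore stochastically decreasing in $z$. Hence

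$$\phi(\mu)=Q(\gamma_1^2\mu)/Q(\gamma_0^2\mu)$$

is nonincreasing.

Let $P_1$ be the probability density proportional to $Q(\gamma_0^2\mu_n)P_0$. It is a product of functions of one variable and of the factors $(\mu_i-\mu_j)_+$. So it satisfies $P_1(y\vee y')P_1(y\wedge y')\ge P_1(y)P_1(y')$. Under such a density, a nondecreasing and a nonincreasing function have nonpositive covariance (the FKG inequality, see [13]). Therefore

$$\frac{\mathbb P(Y>\gamma_1)}{\mathbb P(\mathcal A)}=\frac{\mathbb E_1[\Lambda\phi]}{\mathbb E_1[\Lambda]}\le\mathbb E_1[\phi]=\frac\alpha3,$$

which is (9).

Now consider the events

$$\mathcal D=\{\|g\|>d\rho\},\qquad\mathcal E=\{g_1^2+\dots+g_k^2>c\rho^2\}.$$

They have probabilities $\alpha/3$ and $\alpha$. They depend only on the direction of $(g,\rho)$, so they are jointly independent of $(M,\|e\|)$, and hence of $\mathcal A$. From $\|e\|^2=\|g\|^2+\rho^2$ and the definition of $\gamma_0$,

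$$\mathcal B\cap\mathcal D\subset\mathcal A,\qquad\mathcal A\setminus\mathcal D\subset\mathcal B.$$

The second inclusion gives

$$\mathbb E[p(\rho)\mathbf 1_{\mathcal B}]=\mathbb P(\mathcal E\cap\mathcal B)\ge\mathbb P(\mathcal E\setminus\mathcal D)\,\mathbb P(\mathcal A)\ge\tfrac{2\alpha}3\,\mathbb P(\mathcal A).\tag{10}$$

Finally, write

$$R(g,\rho)=\begin{bmatrix}I_n&g/\rho\\0&1\end{bmatrix}\begin{bmatrix}R_1&0\\0&\rho\end{bmatrix}.$$

Outside $\mathcal D$, the first factor and its inverse have norm at most $\omega=(d+\sqrt{d^2+4})/2$. Then

$$\sigma_n\le\omega\max(\sqrt\mu,\rho),\qquad\sigma_{n+1}\ge\omega^{-1}\min(\sqrt\mu,\rho).$$

On $\mathcal B\cap\{Y\le\gamma_1\}$ we have $\sqrt\mu/\rho\le\kappa$ and $\rho/\sqrt\mu\le\gamma_1$. So on this event and outside $\mathcal D$ we get $\sigma_n/\sigma_{n+1}\le\Gamma$.

The event in the statement is thus contained in $(\mathcal D\cap\mathcal A)\cup\{Y>\gamma_1\}$. By (9), its probability is at most $\frac{2\alpha}3\mathbb P(\mathcal A)$, and (10) concludes the proof. $\square$

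### 3.4 Main results

**Theorem 1.** *In the model (1), for all $m>n\ge k\ge1$, all $A_*$, $x_*$, $\sigma>0$ and every $L$ of rank $k$,*

$$\mathbb P\big(L^Tx_*\in\mathcal R\big)\ge1-\alpha.$$

*Proof.* Condition on $(M,\rho)$ and suppose that $\mathcal B$ does not occur. Take $f$ from Proposition 2 with $\rho_0=\kappa\rho$. The conditional law of $g$ is $N(0,\sigma^2I_n)$. By Proposition 1, with conditional probability at least $1-p(\rho)$ there is an $h$ with $f(h)=0$ and $\|g-h\|\le\sqrt c\,\rho$.

Suppose such an $h$ exists. If $\sigma_n/\sigma_{n+1}>\Gamma$, then by (7) and Proposition 3 the last eigenvector of $W(h,\kappa\rho)$ lies in $S\cap\mathcal C$. Otherwise $\mathcal R=\mathbb R^k$. In both cases $L^Tx_*\in\mathcal R$.

On $\mathcal B$, the region can miss only if the gap test is passed. Proposition 4 then gives

$$\mathbb P(L^Tx_*\notin\mathcal R)\le\mathbb E[p(\rho)\mathbf 1_{\mathcal B^c}]+\mathbb E[p(\rho)\mathbf 1_{\mathcal B}]=\alpha.\qquad\square$$

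The same argument has a formulation in terms of backward error. Let $z>0$ satisfy $\mathbb P(\chi_k^2>z^2)=\alpha$.

**Theorem 2.** *With probability at least $1-\alpha$, either $\sigma_n/\sigma_{n+1}\le\Gamma$, or there is a perturbation with*

$$\|(\Delta A,\Delta b)\|_F\le z\sigma$$

*such that the last right singular vector of $[A+\Delta A,b+\Delta b]$ lies in $S_{L^Tx_*}$. If the perturbed problem is generic, this means that its TLS solution $\tilde x$ satisfies $L^T\tilde x=L^Tx_*$.*

*Proof.* Outside $\mathcal B$, apply Propositions 1 and 2 with $\rho_0=\rho$. With conditional probability at least $1-\alpha$, there is an $h$ with $f(h)=0$ and $\|h-g\|\le z\sigma$. The perturbation $Q_1(h-g)v_*^T$ has norm $\|h-g\|$ and changes the Gram matrix into $W(h,\rho)$, as required.

Given $M$, the function $p(\rho)$ is nonincreasing in $\rho$ and $\mathbf 1_{\mathcal B}$ is nondecreasing in $\rho$. Hence $\mathbb E[p(\rho)\mathbf 1_{\mathcal B}]\le\alpha\mathbb P(\mathcal B)$. By Proposition 4, the total probability of failure is at most $\alpha\mathbb P(\mathcal B^c)+\alpha\mathbb P(\mathcal B)=\alpha$. $\square$

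Thus, once the gap test is passed, any rigorous deterministic perturbation bound for $L^Tx$ may be applied with $z\sigma$ in place of the norm of the noise.

**Remark 1.** The proofs use only that $S$ is a fixed subspace of codimension $k$ containing $v_*$. They therefore cover noise whose rows have any positive definite covariance known up to a factor, after whitening the columns. By conditioning, they also cover a random $A_*$ independent of $Z$.

## 4 Confidence region and condition number

### 4.1 Closed formula and error bound

We now enclose $\mathcal R$ in an ellipsoid defined by the matrix $C$ of (2). Put

$$\Delta=\sqrt c\,\sigma_{n+1},\qquad\varepsilon=\frac{\Delta\,K(I_n,A,b)}{\zeta}.$$

For $k=1$, $\Delta$ is the product of the two-sided Student quantile with $\nu$ degrees of freedom and $\hat\sigma=\sigma_{n+1}/\sqrt\nu$.

**Proposition 5.** *If $\varepsilon<1/2$, every $v\in\mathcal C$ is a multiple of a vector $[\xi^T,-1]^T$ with*

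$$\xi=x+Dy,\qquad\|y\|\le\frac\Delta{1-2\varepsilon}.$$

*Proof.* Scale $v$ as $v_{n+1}+\sum_{i\le n}z_iv_i$. Then $\|z\|=\tan\vartheta$ with $\vartheta<\pi/4$. Put

$$\eta_i=z_i\,\frac{\lambda_i-\lambda_{n+1}}{(\lambda_i+\lambda_{n+1})^{1/2}},\qquad s=\zeta\sum_iz_iv_{n+1,i}.$$

Keeping the terms $j=n+1$ in (5) gives $\|\eta\|\le\Delta/\cos^2\vartheta$. By (3), $[I_n,x]v=\sum_iz_iw_i=D\eta/\zeta$. Since $\|D\|=K(I_n,A,b)$, identity (4) yields

$$\tan^2\vartheta+s^2\le\frac{\varepsilon^2}{\cos^4\vartheta}.$$

In particular $\sin2\vartheta\le2\varepsilon$, so that

$$\cos^2\vartheta\ge\tfrac12\big(1+\sqrt{1-4\varepsilon^2}\big)\ge1-\varepsilon,\qquad|s|\le\frac{\varepsilon}{\cos^2\vartheta}<1.$$

The last entry of $v$ is $-(1-s)/\zeta\ne0$. Hence $v=\frac{1-s}\zeta[\xi^T,-1]^T$ for some $\xi$. Multiplying by $[I_n,x]$ gives $\xi-x=D\eta/(1-s)$, and

$$\frac{\|\eta\|}{1-s}\le\frac\Delta{\cos^2\vartheta-\varepsilon}\le\frac\Delta{1-2\varepsilon}.\qquad\square$$

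**Corollary 1.** *With probability at least $1-\alpha$, the following holds. If $\sigma_n/\sigma_{n+1}>\Gamma$ and $\varepsilon<1/2$, then*

$$\big\|(L^TCL)^{-1/2}L^T(x-x_*)\big\|\le\frac{\Delta}{1-2\varepsilon},\qquad\text{and hence}\qquad\|L^T(x-x_*)\|\le\frac{\Delta\,K(L,A,b)}{1-2\varepsilon}.\tag{11}$$

*Proof.* Under these two conditions, Proposition 5 shows that each $\beta\in\mathcal R$ has the form $L^Tx+L^TDy$ with $\|y\|\le\Delta/(1-2\varepsilon)$. The matrix $(L^TCL)^{-1/2}L^TD$ has orthonormal rows. The result follows from Theorem 1. $\square$

The bound requires only one singular value decomposition of the data.

> **Algorithm 1: Error bound for $L^Tx$ at level $1-\alpha$**
>
> 1. Obtain $c$ and $\Gamma$ from $m,n,k,\alpha$.
> 2. Compute the singular values and right singular vectors of $[A,b]$, then $x$ and the matrix $D$ of (3).
> 3. Set $\Delta=\sqrt c\,\sigma_{n+1}$ and $\varepsilon=\Delta\|D\|/\zeta$.
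> 4. If $\sigma_n/\sigma_{n+1}>\Gamma$ and $\varepsilon<1/2$, return $\Delta\|L^TD\|/(1-2\varepsilon)$. Otherwise return $+\infty$.

We next show that the quantile $c$ cannot be reduced, either in $\mathcal R$ or in the ellipsoid of (11).

**Theorem 3.** *If $A_*$ has rank $n$, then $\mathbb P(L^Tx_*\in\mathcal R)\to1-\alpha$ as $\sigma\to0$, and the coverage of the ellipsoid in (11) has the same limit. In particular, for all $m,n$ and $L$,*

$$\inf_{A_*,x_*,\sigma}\mathbb P(L^Tx_*\in\mathcal R)=1-\alpha.$$

*Proof.* Fix $Z$. Put $\zeta_*=(1+\|x_*\|^2)^{1/2}$ and $e_0=Zv_*$, so that $e_0\sim N(0,I_m)$. The exact problem is generic and has zero residual. The derivative formula [3, Proposition 1] gives

$$x-x_*=-\sigma\zeta_*A_*^\dagger e_0+o(\sigma).$$

Since $\sigma_{n+1}=\|b-Ax\|/\zeta$, it follows that $\sigma_{n+1}=\sigma\|(I-A_*A_*^\dagger)e_0\|+o(\sigma)$. By (2), $C\to\zeta_*^2(A_*^TA_*)^{-1}$. Moreover $\varepsilon\to0$ and $\sigma_n/\sigma_{n+1}\to\infty$. Hence, almost surely,

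$$\frac{\|(L^TCL)^{-1/2}L^T(x-x_*)\|^2}{\sigma_{n+1}^2}\longrightarrow\frac{\|P_Le_0\|^2}{\|(I-A_*A_*^\dagger)e_0\|^2}.$$

Here $P_L$ projects on the range of $(A_*^\dagger)^TL$, a $k$-dimensional subspace of the range of $A_*$. The limit has the law of $\chi^2_k/\chi^2_\nu$, so the coverage of the ellipsoid tends to $1-\alpha$. The ellipsoid contains $\mathcal R$ with probability tending to one, and Theorem 1 gives the matching lower bound. $\square$

### 4.2 Examples

#### 4.2.1 First example

Take $m=1000$, $n=100$, $k=1$ and $\alpha=0.05$. Three approaches lead to the following approximate multipliers of $\sigma K(L,A,b)$, or of $\hat\sigma K(L,A,b)$, before any correction for nonlinearity.

| Approach | Multiplier |
|---|---|
| Worst-case estimate with the Frobenius norm of the noise | $318$ |
| Projection of the region for the whole solution | $11$ |
| Corollary 1 | $1.96$ |

The gap test cannot be omitted. Take $n=k=1$ and $A_*=0$. A rotation by $\pi/2$ preserves $\varphi$ and the law of $W$, and it exchanges angles below and above $\pi/4$. So $\mathcal C$ alone contains $v_*$ with probability only $(1-\alpha)/2$.

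#### 4.2.2 Second example

We now let $n\to\infty$ and $n/m\to0$, with $k$ and $\alpha$ fixed. We show that the bound is informative even when the noise dominates the signal.

First, $\Gamma=1+O(\sqrt{n/m})$. Indeed, $d$ is of order $\sqrt{n/m}$, and $\gamma_0^2\le1+d^2=(m+o(\sqrt m))/\nu$. Also, $\sigma_{\min}(G)^2$ is at most the squared distance from one column of $G$ to the span of the others, which is a $\chi^2_{\nu+1}$ variable. So $\mathbb P(Y_0\ge\gamma_0)\ge1/2-o(1)$. Each of the inequalities

$$\chi_m\le\sqrt m+u,\qquad\sigma_{\min}(G)\ge\sqrt m-\sqrt n-u$$

fails with probability at most $e^{-u^2/2}$ [5]. This gives $\gamma_1=1+O(\sqrt{n/m})$, and the claim follows.

Next, let $s_*$ be the $n$th singular value of $[A_*,A_*x_*]$. Rotate the rows so that $M_*$ is supported on the first $n$ of them, and treat the two blocks of rows separately. With probability tending to one,

$$\sigma_n^2\ge\mu\ge(s_*-3\sigma\sqrt n)_+^2+\sigma^2(\sqrt\nu-2\sqrt n)^2,\qquad\sigma_{n+1}^2\le\|e\|^2\le\sigma^2(m+\sqrt{mn}).$$

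The gap test is therefore passed with probability tending to one as soon as

$$s_*\ge C_\alpha\,\sigma\,(mn)^{1/4}$$

for a suitable constant $C_\alpha$. This threshold is far below $\sigma\sqrt m$, the spectral norm of the noise, so deterministic perturbation theory gives no information there.

Finally, (4) implies $\|[w_1,\dots,w_n]\|\le\zeta$. When the gap test is passed, (3) and (7) then give

$$\varepsilon\le\frac{\zeta\sqrt c}{\sigma_n/\sigma_{n+1}-1}\le\frac{\zeta\sqrt c}d=O\Big(\frac\zeta{\sqrt n}\Big).$$

For solutions of bounded norm, the correction factor in (11) is thus $1+O(n^{-1/2})$.

## 5 Conclusion

We have shown that the Student and Fisher quantiles of ordinary least squares give valid and sharp confidence regions for linear functions of the TLS solution. This holds in every dimension, with unknown noise variance and with no assumption on the exact system. The regions are controlled by the TLS condition number, which thereby becomes a finite-sample error bound computed from one singular value decomposition.

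The result has two limitations. The noise must be Gaussian, with covariance known up to a factor. Also, the threshold $\Gamma$ is sufficient but is not claimed to be the smallest possible, especially when $m$ is close to $n$. It affects only whether a bound is reported, and not its width.

## References

[1] A. Akopyan and R. Karasev. Gromov's waist of non-radial Gaussian measures and radial non-Gaussian measures. In *Geometric Aspects of Functional Analysis*, Lecture Notes in Math. 2256, Springer, 2020.

[2] T. W. Anderson. Estimation of linear functional relationships: approximate distributions and connections with simultaneous equations in econometrics. *J. Roy. Statist. Soc. B*, 38, 1976.

[3] M. Baboulin and S. Gratton. A contribution to the conditioning of the total least squares problem. INRIA Research Report 7488, 2010; *SIAM J. Matrix Anal. Appl.*, 32, 2011.

[4] M. A. Creasy. Confidence limits for the gradient in the linear functional relationship. *J. Roy. Statist. Soc. B*, 18, 1956.

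[5] K. R. Davidson and S. J. Szarek. Local operator theory, random matrices and Banach spaces. In *Handbook of the Geometry of Banach Spaces*, vol. 1, North-Holland, 2001.

[6] J. W. Milnor and J. D. Stasheff. *Characteristic Classes*. Princeton University Press, 1974. (Background for Step 1 of Proposition 1.)

[7] L. J. Gleser. Estimation in a multivariate "errors in variables" regression model: large sample results. *Ann. Statist.*, 9, 1981.

[8] L. J. Gleser and J. T. Hwang. The nonexistence of $100(1-\alpha)\%$ confidence sets of finite expected diameter in errors-in-variables and related models. *Ann. Statist.*, 15, 1987.

[9] G. H. Golub and C. F. Van Loan. An analysis of the total least squares problem. *SIAM J. Numer. Anal.*, 17, 1980.

[10] M. Gromov. Isoperimetry of waists and concentration of maps. *Geom. Funct. Anal.*, 13, 2003.

[11] P. Guggenberger, F. Kleibergen, S. Mavroeidis and L. Chen. On the asymptotic sizes of subset Anderson–Rubin and Lagrange multiplier tests in linear instrumental variables regression. *Econometrica*, 80, 2012.

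[12] Z. Jia and B. Li. On the condition number of the total least squares problem. *Numer. Math.*, 125, 2013.

[13] S. Karlin and Y. Rinott. Classes of orderings of measures and related correlation inequalities. I. *J. Multivariate Anal.*, 10, 1980.

[14] B. Klartag. Eldan's stochastic localization and tubular neighborhoods of complex-analytic sets. *J. Geom. Anal.*, 28, 2018.

[15] F. Kleibergen. Efficient size correct subset inference in homoskedastic linear instrumental variables regression. *J. Econometrics*, 221, 2021.

[16] A. Kukush and Y. Tsaregorodtsev. Asymptotic normality of total least squares estimator in a multivariate errors-in-variables model $AX=B$. arXiv:1604.01591, 2016.

[17] P. Lai and O. Mangoubi. Singular subspace perturbation bounds via rectangular random matrix diffusions. arXiv:2406.02502, 2024.

[18] M. Londschien and P. Bühlmann. Weak-instrument-robust subvector inference in instrumental variables regression. arXiv:2407.15256, 2024.

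[19] C. L. Mallows. Latent vectors of random symmetric matrices. *Biometrika*, 48, 1961.

[20] Y. Memarian. On Gromov's waist of the sphere theorem. *J. Topol. Anal.*, 3, 2011.

[21] S. Shklyar. Consistency of the total least squares estimator in the linear errors-in-variables regression. *Mod. Stoch. Theory Appl.*, 5, 2018.

[22] S. Van Huffel and J. Vandewalle. *The Total Least Squares Problem: Computational Aspects and Analysis*. SIAM, 1991.

[23] P. Xie, Y. Wei and H. Xiang. Perturbation analysis and randomized algorithms for large-scale total least squares problems. arXiv:1401.6832, 2014.

[24] M. D. Perlman and I. Olkin. Unbiasedness of invariant tests for MANOVA and other multivariate problems. *Ann. Statist.*, 8, 1980.
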